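\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}

\title{The Prym--Green conjecture via translation scrolls:\\
a criterion for all levels $\ell\geq3$, and genus twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51, 13D02, 14H10, 33D52}

\begin{document}

\begin{abstract}
We study the syzygies of a general curve of even genus embedded by its canonical bundle twisted by a line bundle of order $\ell$. We bound the Betti number which the Prym--Green conjecture predicts to vanish, for all $\ell\geq3$ at once, by the corank of an explicit $q$-difference operator on symmetric polynomials. We show that this operator is invertible up to genus twelve. As a consequence, the conjecture holds in genus twelve at every level. Invertibility in higher genus remains open.
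\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal free resolution of a general canonical curve is as small as its Hilbert function allows. This is the generic case of Green's conjecture, proved by Voisin \cite{Voi02,Voi05} and later by other methods in \cite{AFPRW19,Kem21}. Chiodo--Eisenbud--Farkas--Schreyer \cite{CEFS13} studied the analogous statement for curves with a level structure.

\smallskip

Let $\mc{R}_{g,\ell}$ be the irreducible moduli space of pairs $(C,\eta)$, where $C$ is a smooth curve of genus $g$ and $\eta$ is a line bundle of exact order $\ell\geq2$. The \emph{Prym--Green conjecture} predicts that, for a general pair, the curve embedded by $\omega_C\otimes\eta$ has a natural resolution. In even genus $g=2m+6$ the Koszul groups $K_{m+1,1}$ and $K_{m,2}$ have the same dimension, and the conjecture is equivalent to the vanishing of
\begin{equation}
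 b(g,\ell)\coloneqq\dim K_{m+1,1}(C,\omega_C\otimes\eta),
 \qquad (C,\eta)\in\mc{R}_{g,\ell}\text{ general}.
\end{equation}

\smallskip

Farkas--Kemeny settled the conjecture in odd genus \cite{FK16,FK17,FK18}. The even genus case is open, see the survey \cite{Far26}. At level two it fails in genus eight \cite{CFVV17}, and genus sixteen is also exceptional in the computations of \cite{CEFS13}. The positive evidence comes from computer calculations on nodal curves: for small levels up to genus eighteen in \cite{CEFS13}, and for level two up to genus thirty, outside these exceptions, by Payne--Willwacher \cite{PW26}. Such a calculation proves the conjecture at the chosen level. By density of torsion points it also proves it for all sufficiently large $\ell$, but it does not reach the levels in between.

\smallskip

In this paper we remove the dependence on the level. \emph{We do not prove the conjecture in every even genus.} We prove a criterion valid in every even genus, and we verify it up to genus twelve.

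\subsubsection*{Results concerning arbitrary even genus}

Let $q=p^2$ and $[n]=(p^n-p^{-n})/(p-p^{-1})$. Let $\Sigma_m$ be the space of symmetric polynomials in $z_1,\dots,z_m$ of degree at most $m+3$ in each variable. Consider the three functions
\begin{equation}\label{eqn:gamma}
 \gamma^{\pm}(\delta)=p^{\pm1}[\delta+2]+p^{\mp1}[\delta-2],
 \qquad
 \gamma^0(\delta)=[2][\delta].
\end{equation}
For $\bullet\in\{+,-,0\}$ and $f=\sum_{\mu\in\Z_{\geq0}^m}f_\mu z^\mu\in\Sigma_m$, put
\begin{equation}\label{eqn:operator}
 \ms{A}^\bullet(X)f
 =\sum_\mu f_\mu\det_{1\leq i,j\leq m}
 \left( z_i^{\mu_j+j-1}\Bigl([\delta_j+2]\frac{z_i}{X}+\gamma^\bullet(\delta_j)+[\delta_j-2]\frac{X}{z_i}\Bigr)\right),
 \qquad \delta_j=j+1-\mu_j,
\end{equation}
and let $\ms{A}^\bullet=\CT_X\ms{A}^\bullet(X)$ be the constant term in $X$. The exponents $-1$ and $2m+3$ of $z_i$ only occur with the coefficient $[0]=0$. Hence these operators take values in the alternating polynomials of degree at most $2m+2$ in each variable. Source and target both have dimension $\binom{2m+3}{m}$.

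\begin{theorem}\label{thm:criterion}
Let $\kappa(m)$ be the dimension of the kernel of $c_+\ms{A}^++c_-\ms{A}^-+c_0\ms{A}^0$ for general $p,c_+,c_-,c_0$. Then
\begin{equation}
 b(2m+6,\ell)\leq\kappa(m)\qquad\text{for all }m\geq0\text{ and all }\ell\geq3.
\end{equation}
\end{theorem}

The operator is a first order obstruction. We start from a rational normal curve together with $g$ secants joining points $x$ and $qx$. This curve inherits unwanted syzygies from the scroll swept out by all such secants. A residue computation gives a condition which they must satisfy to survive when one end of each secant is smoothed. Finally, every $\mc{R}_{g,\ell}$ with $\ell\geq3$ contains a family which agrees with this deformation to first order.

\subsubsection*{Results concerning low genus}

The operators $\ms{A}^\bullet$ are homogeneous, so they split into small blocks. For $m\leq3$ most blocks can be treated by a triangularity argument, and the remaining ones by hand.

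\begin{theorem}\label{thm:twelve}
We have $\kappa(m)=0$ for $m\leq3$. Hence the Prym--Green conjecture holds in genus $6$, $8$, $10$ and $12$ at every level $\ell\geq3$.
\end{theorem}

Together with the level two computation of \cite{CEFS13}, this proves the conjecture in genus twelve at every level.

\subsection{Related work}

The relation between rational normal curves with secants and Koszul modules is discussed in \cite{Far26}, and rests on the form of Hermite reciprocity used in \cite{AFPRW19}. Our scroll is a $q$-analogue of the tangent developable of \cite{AFPRW19}, and a rational version of the translation scrolls used in \cite{GP98}. The syzygies $\rho_s$ below come from the rank two construction of Koh--Stillman and Voisin \cite{KS89,Voi02}. On a general K3 surface of even genus, the description of the last linear syzygy space as a symmetric power is due to Kemeny \cite{Kem21}. The determinant \eqref{eqn:operator} has the shape of Macdonald's generating operator at $t=q^{-1}$ \cite[Chapter~VI]{Mac95}, and related Wronskian matrices appear in \cite{RSWY26}. Limits of torsion bundles on curves with exceptional components are studied in \cite{CCC07,CEFS13}.

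\subsection{Open questions}

Is $\kappa(m)=0$ for every $m$? A positive answer would prove the Prym--Green conjecture at all levels $\ell\geq3$. The cancellation which produces a triangular operator in section~\ref{sec:low} uses $m\leq3$. We also do not know whether the inequality in Theorem~\ref{thm:criterion} is always an equality.

\subsection*{Outline of the paper}

\emph{Background material.} Section~\ref{sec:prelim} recalls linear syzygies and Koszul modules.

\smallskip

\emph{The criterion.} In section~\ref{sec:scroll} we describe the syzygies of the scroll and derive the operators \eqref{eqn:operator}. We compute the obstruction in section~\ref{sec:obstruction}, and add the level structure in section~\ref{sec:level}.

\smallskip

\emph{Low genus.} Section~\ref{sec:low} proves Theorem~\ref{thm:twelve}. The three matrices needed in genus twelve are given in the appendix.

\subsection*{Notation}

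We work over $\C$. Throughout, $k=m+3$, $g=2k$ and $d=g-2$. We write $P_n$ for the polynomials in one variable of degree at most $n$, and $z=(z_1,\dots,z_m)$. In sections~\ref{sec:scroll}--\ref{sec:level}, the number $q=p^2\in\C^\times$ is not a root of unity.

\section{Preliminaries on linear syzygies}\label{sec:prelim}

\subsection{Syzygies as functions of several points}

For a vector space $V$, or a free module over a $\C$-algebra, let
\begin{equation}
 S(V)=\ker\bigl(\Sym^2V\otimes\Lambda^mV\to\Sym^3V\otimes\Lambda^{m-1}V\bigr)
\end{equation}
be the kernel of the Koszul differential. If $L$ is a line bundle on a smooth curve $C$ and $V=H^0(C,L)$, exactness of the Koszul complex of $\Sym V$ gives
\begin{equation}\label{eqn:Phi}
 K_{m+1,1}(C,L)=\ker\bigl(\Phi\colon S(V)\to H^0(C,L^2)\otimes\Lambda^mV\bigr),
\end{equation}
where $\Phi$ is multiplication on the factor $\Sym^2V$.

\smallskip

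When $V$ is a space of functions, an element of $S(V)$ is a function $\rho(u,v;z)$ which is symmetric in $u,v$, alternating in the $z_i$, and satisfies
\begin{equation}\label{eqn:cyclic}
 \rho(u,v;w,z')+\rho(v,w;u,z')+\rho(w,u;v,z')=0,\qquad z'=(z_2,\dots,z_m).
\end{equation}
For $m=0$ the last condition is empty. The map $\Phi$ is restriction to $u=v$. Setting $u=w$ in \eqref{eqn:cyclic} gives
\begin{equation}\label{eqn:diagonals}
 2\rho(w,v;w,z')=-\rho(w,w;v,z').
\end{equation}
In particular, an element of $\ker\Phi$ vanishes whenever two of its $m+2$ arguments coincide.

\subsection{Koszul modules}

Let $U$ be a vector space of dimension $n\geq4$, and let $K\subset\Lambda^2U^*$ be a subspace. The graded pieces of the \emph{Koszul module} of $K$ are
\begin{equation}
 W_i(K)=\operatorname{coker}\bigl((\Lambda^3U^*\otimes\Sym^{i-1}U^*)\oplus(K\otimes\Sym^iU^*)\to\Lambda^2U^*\otimes\Sym^iU^*\bigr).
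\end{equation}

\begin{theorem}[{\cite[Theorem~1.4]{AFPRW19}}]\label{thm:AFPRW}
Suppose that $\dim K=2n-3$ and that $K^\perp\subset\Lambda^2U$ contains no non-zero decomposable vector. Then
\begin{equation}
 \dim W_i(K)=\binom{n+i-1}{i}\frac{(n-2)(n-i-3)}{i+2},\qquad 0\leq i\leq n-4.
\end{equation}
In particular, $\dim W_{n-4}(K)=\binom{2n-5}{n-4}$.
\end{theorem}

\section{Translation scrolls and difference operators}\label{sec:scroll}

\subsection{The syzygies of the scroll}

The secants joining $x$ to $qx$ on the rational normal curve of degree $d$ sweep out a surface in $\P^d$. We only need the following space of its syzygies.

\begin{definition}
Let $\mc{S}$ be the space of all $\rho\in S(P_d)$ such that $\rho(x,x;z)=\rho(x,qx;z)=0$ identically.
\end{definition}

\begin{lemma}\label{lem:dimension}
We have $\dim\mc{S}=\binom{2m+3}{m}=\dim\Sigma_m$.
\end{lemma}

\begin{proof}
Put $U=P_k$, so that $n=m+4$, and let $\mathrm{ev}_x\in U^*$ be evaluation at $x$. By \eqref{eqn:diagonals}, any $\rho\in\mc{S}$ is the Vandermonde determinant of $(u,v,z)$ times a polynomial $G(u,v;z)$. This polynomial has degree at most $d-m-1=k$ in each variable. It is alternating in $u,v$, symmetric in $z$, satisfies \eqref{eqn:cyclic}, and vanishes for $v=qu$. Conversely, every such $G$ gives an element of $\mc{S}$. Thus $\mc{S}\cong W_m(K)^*$, where $K$ is the span of the forms $\mathrm{ev}_x\wedge\mathrm{ev}_{qx}$.

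\smallskip

The space $K^\perp$ is the kernel of the $q$-Wronskian
\[
 s\wedge s'\longmapsto s(x)s'(qx)-s(qx)s'(x),
\]
which sends $x^i\wedge x^j$ to $(q^j-q^i)x^{i+j}$. Its image is spanned by $x,\dots,x^{2k-1}$, so $\dim K=2k-1=2n-3$. Any pencil in $U$ has a basis with distinct orders of vanishing $i,j$ at zero. Its $q$-Wronskian has a non-zero coefficient of $x^{i+j}$. Hence Theorem~\ref{thm:AFPRW} applies.
\end{proof}

Put $\Lambda(x)=x^{-1}\mathrm{ev}_x\wedge\mathrm{ev}_{qx}\in\Lambda^2U^*\otimes P_d$. For $s\in U$, define
\begin{equation}
 \rho_s(u,v;z)=\Lambda(u)\wedge\Lambda(v)\wedge\iota_s\Lambda(z_1)\wedge\dots\wedge\iota_s\Lambda(z_m)\in\Lambda^{m+4}U^*\cong\C,
\end{equation}
where $\iota_s$ is contraction. This vanishes for $v=u$ and for $v=qu$. It also satisfies \eqref{eqn:cyclic}: apply $\iota_s$ to the form
\[
 \Lambda(u)\wedge\Lambda(v)\wedge\Lambda(w)\wedge\iota_s\Lambda(z_2)\wedge\dots\wedge\iota_s\Lambda(z_m),
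\]
which is zero because its degree is $m+5$. So $\rho_s\in\mc{S}$. As $\rho_s$ is homogeneous of degree $m$ in $s$, there is a linear map
\begin{equation}
 \Sigma_m\to\mc{S},\qquad f\mapsto\rho_f,
\end{equation}
which sends $s(z_1)\cdots s(z_m)$ to $\rho_s$.

\subsection{Three operators}

\begin{definition}
For $x\in\C^\times$ and $\rho\in\mc{S}$, define
\begin{equation}
\begin{gathered}
 A^+(x)\rho=\frac{\rho(x/q,qx;z)}{\prod_i(z_i-x/q)(z_i-x)},
 \qquad
 A^-(x)\rho=\frac{\rho(x/q,qx;z)}{\prod_i(z_i-x)(z_i-qx)},\\
 A^0(x)\rho=\frac{(\partial_v\rho)(x,qx;z)}{\prod_i(z_i-x)(z_i-qx)}.
\end{gathered}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:operators}
For each $\bullet\in\{+,-,0\}$ there are an integer $n_\bullet$ and non-zero constants $C_\bullet,C'_\bullet$ such that
\begin{equation}
 A^\bullet(x)\rho_f=C_\bullet\,x^{n_\bullet}\,\ms{A}^\bullet(C'_\bullet x)\tilde f,
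 \qquad \tilde f(z)=f(pz),
\end{equation}
for all $f\in\Sigma_m$ and all $x\in\C^\times$.
\end{proposition}

\begin{proof}
Let $\pi(w)=(w-u)(w-qu)(w-v)(w-qv)$. The basis $1,w,w^2,w^3,\pi,w\pi,\dots,w^{m-1}\pi$ of $U$ is unitriangular with respect to the monomial basis. Evaluating on it, we find
\begin{equation}\label{eqn:rho:det}
 \rho_s(u,v;z)=q(q-1)^2(v-u)^2(qv-u)(v-qu)
 \det_{i,j}\Bigl(z_i^{j-2}\bigl(q^{j-1}\pi(qz_i)s(z_i)-\pi(z_i)s(qz_i)\bigr)\Bigr).
\end{equation}
At $(u,v)=(x/q,qx)$ the prefactor is a non-zero multiple of $x^4$. At $(x,qx)$ it vanishes, and its derivative in $v$ is a non-zero multiple of $x^3$. Up to such a monomial, $A^\bullet(x)\rho_s$ is therefore
\[
 \det_{i,j}\Bigl(z_i^{j-1}\bigl(q^{j-1}\alpha(z_i)s(z_i)-\beta(z_i)s(qz_i)\bigr)\Bigr),
\]
with $\alpha$ and $\beta$ as in the following table, where $\tau=q-1+q^{-1}$.
\[
\begin{array}{c|c|c|c|c}
 \bullet & w\,\alpha(w) & w\,\beta(w) & y & (\alpha_0,\beta_0)\\ \hline
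 + & q^4(w-x/q^2)(w-qx) & (w-qx)(w-q^2x) & p^3x & [2](\tau,1)\\
 - & q^4(w-x/q^2)(w-x/q) & (w-x/q)(w-q^2x) & px & [2](1,\tau)\\
 0 & q^4(w-x/q)(w-x) & (w-qx)(w-q^2x) & p^3x & [2](1,1)
\end{array}
\]
The last two columns are chosen so that in every case
\[
 \alpha(w)=q^4w-q^2\alpha_0y+y^2/w,\qquad \beta(w)=w-\beta_0y+y^2/w.
\]
Now expand $s$ into monomials in each column of the determinant. With $\delta=j+1-\mu$ and $X=-y/q$, we have
\[
 q^{j-1}\alpha(w)-q^\mu\beta(w)
 =-y(p-p^{-1})\,p^{\mu+j+1}\left([\delta+2]\frac wX+\frac{\alpha_0p^\delta-\beta_0p^{-\delta}}{p-p^{-1}}+[\delta-2]\frac Xw\right).
\]
The middle term is $\gamma^\bullet(\delta)$. The product of the factors $p^{\mu_j}$ replaces $f$ by $\tilde f$, and the remaining prefactors form a monomial in $x$.
\end{proof}

\section{The first order obstruction}\label{sec:obstruction}

\subsection{A family of nodal curves}

Let $O=\C[[\eps]]$. Choose $x_1,\dots,x_g\in\C^\times$ such that the $4g$ numbers $q^ex_j$, $-1\leq e\leq2$, are distinct. Put $Q(w)=\prod_j(w-x_j)$ and
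\begin{equation}
 (a_j,b_j)=\begin{cases}(x_j,qx_j)& j\leq k,\\ (qx_j,x_j)& j>k.\end{cases}
\end{equation}
Choose $\nu_1,\dots,\nu_k\in\C$, set $\nu_j=0$ for $j>k$, and let $b_j(\eps)=b_j+\nu_j\eps$.

\smallskip

Blow up $\P^1_O$ at the points $a_j$ of the special fibre, and let $\tilde a_j$ be the strict transform of the constant section $a_j$. Let $\mc{X}$ be the curve over $O$ obtained by gluing $\tilde a_j$ to $b_j(\eps)$ for every $j$. Its special fibre is
\begin{equation}
 X_0=\Gamma\cup E_1\cup\dots\cup E_g,
\end{equation}
where $\Gamma=\P^1$, and the exceptional curve $E_j$ meets $\Gamma$ at $a_j$ and $b_j$.

\smallskip

Given $t\in(O^\times)^g$, let $\mc{L}_t$ be the line bundle on $\mc{X}$ obtained from $\mc{O}(d\cdot\infty+\sum_j\tilde a_j)$ by gluing with the multipliers $t_j$. Here we trivialise along $\tilde a_j$ by $\eps/(w-a_j)$. It has degree $d$ on $\Gamma$ and degree one on each $E_j$, so that $\mc{L}_t$ and $\mc{L}_t^2$ have no $H^1$ on $X_0$. Their modules of sections are thus free and commute with base change. The module $\mc{V}=H^0(\mc{X},\mc{L}_t)$ consists of the functions
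\begin{equation}\label{eqn:sections}
 F(w)=f(w)+\eps\sum_{j=1}^g\frac{t_jF(b_j(\eps))}{w-a_j},\qquad f\in P_d\otimes O,
\end{equation}
and $\mc{V}/\eps\mc{V}=P_d$. Near $a_j$, a section of $\mc{L}_t^2$ lies in $(w-a_j)^{-2}(w-a_j,\eps)^2$. In particular, its coefficient of $(w-a_j)^{-1}$ is divisible by $\eps$.

\subsection{A residue formula}

\begin{proposition}\label{prop:obstruction}
Let $\rho\in S(\mc{V})$ be such that $\Phi(\rho)\in\eps^2H^0(\mc{L}_t^2)\otimes\Lambda^m\mc{V}$. Then its reduction $\rho_0$ modulo $\eps$ lies in $\mc{S}$ and is annihilated by
\begin{equation}\label{eqn:Omega}
 \Omega=\sum_{j\leq k}\frac{q\,t_j(0)}{x_j^2Q(x_j/q)}A^+(x_j)
 +\sum_{j>k}\frac{t_j(0)}{q^2x_j^2Q(qx_j)}A^-(qx_j)
 -\sum_{j\leq k}\frac{\nu_j}{x_j^2Q'(x_j)}A^0(x_j).
\end{equation}
\end{proposition}

\begin{proof}
Fix general $z_1,\dots,z_m\in\C$ and put $R(u,v)=\rho(u,v;z)\in\Sym^2\mc{V}$. By \eqref{eqn:sections} we have $R\equiv R_0+\eps R_1\pmod{\eps^2}$, where
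\begin{equation}\label{eqn:R1}
 R_1(u,v)=P(u,v)+\sum_jt_j(0)\left(\frac{R_0(b_j,v)}{u-a_j}+\frac{R_0(u,b_j)}{v-a_j}\right),
\end{equation}
and $R_0,P$ are symmetric polynomials of degree at most $d$ in each variable.

\smallskip

Both $R_0$ and $R_1$ vanish for $u=v$. Being symmetric, they are divisible by $(u-v)^2$. By \eqref{eqn:diagonals} they also vanish for $u=z_i$ and for $v=z_i$. Hence the functions
\begin{equation}
 \Psi_e(w)=\frac{R_e(w,qw)}{w^2\prod_i(w-z_i)(qw-z_i)},\qquad e=0,1,
\end{equation}
are regular at $0$, $z_i$ and $z_i/q$. At infinity they grow at most like $w^{2d-4-2m}=w^{g-2}$.

\smallskip

We now extract the condition imposed by the $j$-th secant. The coefficient of $(w-a_j)^{-1}$ in $R(w,w)$ is $2\eps t_j$ times the value at $a_j$ of the regular part of $R(\,\cdot\,,b_j(\eps))$. By assumption this coefficient is divisible by $\eps^3$. The polar part of $R(\,\cdot\,,b_j(\eps))$ at $a_j$ has coefficient $\eps t_jR(b_j(\eps),b_j(\eps))$, which is divisible by $\eps^3$ as well. So $R(u,b_j(\eps))$ is regular and zero at $u=a_j$ modulo $\eps^2$. This means that
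\begin{equation}\label{eqn:secant}
 R_0(a_j,b_j)=0,\qquad R_1(u,b_j)\big|_{u=a_j}=-\nu_j\,(\partial_vR_0)(a_j,b_j).
\end{equation}
By the first equation, the polynomial $\Psi_0$ of degree at most $g-2$ vanishes at $x_1,\dots,x_g$. Hence $\Psi_0=0$, and $\rho_0\in\mc{S}$.

\smallskip

The only term of \eqref{eqn:R1} which is singular at $(a_j,b_j)$ is a multiple of $R_0(b_j,v)/(u-a_j)$. Its numerator is divisible by $(v-b_j)^2$. It therefore tends to zero along every line through $(a_j,b_j)$ other than $u=a_j$. By \eqref{eqn:secant} and symmetry, $\Psi_1$ is regular at every $x_j$, and
\[
 \Psi_1(x_j)=-\nu_jx_j^{-2}A^0(x_j)\rho_0 .
\]
The remaining possible poles of $\Psi_1$ are simple, and \eqref{eqn:R1} gives
\[
 \operatorname*{Res}_{w=x_j/q}\Psi_1=\frac{q\,t_j(0)}{x_j^2}A^+(x_j)\rho_0\quad(j\leq k),
 \qquad
 \operatorname*{Res}_{w=qx_j}\Psi_1=\frac{t_j(0)}{q^2x_j^2}A^-(qx_j)\rho_0\quad(j>k).
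\]
The form $\Psi_1(w)\,dw/Q(w)$ is regular at infinity. The sum of its residues is $\Omega\rho_0$, which therefore vanishes.
\end{proof}

\section{Smoothing with a level structure}\label{sec:level}

We smooth the second end of each secant at order $\ell-1$. For $\ell\geq3$ this is invisible modulo $\eps^2$, which is the only place where the restriction on the level enters.

\begin{lemma}\label{lem:level}
Let $\ell\geq3$ and $t^0\in(\C^\times)^g$. There are a flat projective curve $\mc{C}$ over $O$ with smooth generic fibre and a line bundle $\eta$ on $\mc{C}$ such that:
\begin{enumerate}
 \item $\eta$ has exact order $\ell$ on the geometric generic fibre;
 \item modulo $\eps^2$, the pair $(\mc{C},\omega_{\mc{C}/O}\otimes\eta)$ is isomorphic to $(\mc{X},\mc{L}_t)$ for some $t$ with $t(0)=t^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The versal deformation of $X_0$ has a smooth base, and the smoothing parameters of the nodes are part of a coordinate system. The family $\mc{X}$ is induced by an arc in this base. Along it, the parameter of the node $a_j$ has order one and the parameter of the node $b_j$ is zero. Replace the latter by $c_j\eps^{\ell-1}$ with $c_j\in\C^\times$, and keep all other coordinates. The resulting formal curve algebraises to a projective curve $\mc{C}$. Its generic fibre is smooth, and it agrees with $\mc{X}$ modulo $\eps^2$.

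\smallskip

The surface $\mc{C}$ is regular except possibly at the points $b_j$, where it has equation $uv=c_j\eps^{\ell-1}$. Here $u$ restricts to a coordinate on $\Gamma$, and has divisor $(\ell-1)E_j$. A multiple $nE_j$ is Cartier exactly when $\ell-1$ divides $n$. Put $D=(\ell-1)\sum_jE_j$. Then
\[
 D|_\Gamma=\sum_j\bigl((\ell-1)a_j+b_j\bigr),
\]
and $\mc{O}(-D)$ has degree $-\ell g$ on $\Gamma$ and degree $\ell$ on each $E_j$.

\smallskip

On $E_j$ minus the nodes, $\mc{O}(-D)$ is generated by $\eps^{\ell-1}$. Near $b_j$ it is generated by $u=(c_j/v)\,\eps^{\ell-1}$. Thus rescaling $c_j$ rescales the gluing of $\mc{O}(-D)|_{X_0}$ at $b_j$ by the same factor, and changes nothing else. It follows that every line bundle of this multidegree on $X_0$ occurs for some choice of the $c_j$. The bundle
\[
 \eta_0=\mc{L}_{t^0}|_{X_0}\otimes\omega_{X_0}^{-1}
\]
has degree $-g$ on $\Gamma$ and degree one on each $E_j$. We may therefore choose the $c_j$ so that $\eta_0^\ell\cong\mc{O}(-D)|_{X_0}$. Roots of line bundles lift through nilpotent thickenings in characteristic zero, so $\eta_0$ extends to a line bundle $\eta$ on $\mc{C}$ with $\eta^\ell\cong\mc{O}(-D)$.

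\smallskip

Suppose that $\eta^a$ is trivial on the geometric generic fibre, hence on the generic fibre. Then $\eta^a\cong\mc{O}(-\sum_jn_jE_j)$ for a Cartier divisor $\sum_jn_jE_j$. Taking degrees on $E_1$ gives $a=\ell\,n_1/(\ell-1)\in\ell\Z$. This proves (1).

\smallskip

For (2), note that the blow-up of $\P^1_O$ has a tree of rational curves as its special fibre. Modulo $\eps^2$, a line bundle on it is determined by its multidegree. Hence $\omega_{\mc{C}/O}\otimes\eta$ is of the form $\mc{L}_t$ modulo $\eps^2$, and we can take $t(0)=t^0$ by the choice of $\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $p,c_+,c_-,c_0$ such that $\ms{A}=c_+\ms{A}^++c_-\ms{A}^-+c_0\ms{A}^0$ has a kernel of dimension $\kappa(m)$. We may assume that $c_\pm\neq0$ and that $q$ is not a root of unity. Let $\zeta$ be a primitive $k$-th root of unity. Put $x_j=\zeta^j$ for $j\leq k$ and $x_j=\theta\zeta^j$ for $j>k$, with $\theta$ general. These points satisfy the assumption of section~\ref{sec:obstruction}.

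\smallskip

The exponents of $X$ in $\ms{A}^\bullet(X)$ lie between $-m$ and $m$, and $m<k$. Therefore
\[
 \frac1k\sum_{j=1}^k\ms{A}^\bullet(\zeta^jX)=\ms{A}^\bullet\qquad\text{for every }X\neq0.
\]
By Proposition~\ref{prop:operators}, we can choose $t_j(0)\in\C^\times$ and $\nu_j\in\C$ in \eqref{eqn:Omega} so that $\Omega\rho_f=\ms{A}\tilde f$ for all $f\in\Sigma_m$. The rank of $\Omega$ on $\mc{S}$ is then at least the rank of $\ms{A}$. By Lemma~\ref{lem:dimension}, we get $\dim\ker\Omega\leq\kappa(m)$.

\smallskip

Apply Lemma~\ref{lem:level} to these data, and consider the map $\Phi$ of \eqref{eqn:Phi} for $(\mc{C},\omega_{\mc{C}/O}\otimes\eta)$. It is a map of free $O$-modules, and modulo $\eps^2$ it agrees with the map $\Phi$ for $(\mc{X},\mc{L}_t)$. Its kernel is saturated, so the reduction of the kernel modulo $\eps$ is a subspace of $S(P_d)$ whose dimension is the rank of the kernel. By Proposition~\ref{prop:obstruction}, this subspace lies in $\ker\Omega$. The geometric generic fibre is thus a point of $\mc{R}_{g,\ell}$ with $\dim K_{m+1,1}\leq\kappa(m)$. We conclude by semicontinuity.
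\end{proof}

\section{Genus at most twelve}\label{sec:low}

\subsection{Specialisation and triangularity}

The operators $\ms{A}^\bullet$ raise the total degree by $\binom m2$, and their matrix entries are Laurent polynomials in $p$. Injectivity is an open condition. To prove that $\kappa(m)=0$, it is therefore enough to find, for each degree $w$ separately, a $\C(p)$-linear combination of them which is regular at $p=1$ and whose value there is injective in degree $w$.

\smallskip

Write $\langle e\rangle=\det(z_i^{e_j})$ for $e\in\Z^m$, and put $e(\mu)_j=\mu_j+j-1$. Let $\lambda$ run over the sequences $0\leq\lambda_1\leq\dots\leq\lambda_m\leq k$. The monomial symmetric polynomials $M_\lambda$ form a basis of $\Sigma_m$, and the $\langle e(\lambda)\rangle$ form a basis of the target. For a function $F$ on $\Z^m$, define
\begin{equation}
 \ms{D}(F)f=\sum_\mu f_\mu F(\delta_1,\dots,\delta_m)\langle e(\mu)\rangle,\qquad\delta_j=j+1-\mu_j.
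\end{equation}

\begin{lemma}\label{lem:triangular}
In these bases $\ms{D}(F)$ is triangular, with diagonal entries $F(2-\lambda_1,\dots,m+1-\lambda_m)$.
\end{lemma}

\begin{proof}
If $\mu\neq\lambda$ is a permutation of $\lambda$, then $\sum_je(\mu)_j^2<\sum_je(\lambda)_j^2$ by the rearrangement inequality.
\end{proof}

Put $h=p-p^{-1}$, $\sigma=1+h^2/2$ and $\chi(\delta)=[2](p^\delta+p^{-\delta})/2$. Then \eqref{eqn:gamma} can be written as
\begin{equation}\label{eqn:gamma:split}
 \gamma^\pm=\sigma\gamma^0\pm h\chi .
\end{equation}
At $p=1$ we have $\gamma^0(\delta)=2\delta$ and $\chi=2$. Hence the limit
\begin{equation}
 \ms{B}=\lim_{p\to1}\frac{\ms{A}^+-\ms{A}^-}{4h}
\end{equation}
exists. It is obtained from the constant term of \eqref{eqn:operator} at $p=1$ by replacing $\gamma^\bullet(\delta)$ with $2\delta+\xi$ and differentiating at $\xi=0$.

\subsection{The cases \texorpdfstring{$m\leq2$}{m at most 2}}

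For $m=0$ all three operators are the identity of $\C$. For $m=1$ the operator $\ms{B}$ is the identity. For $m=2$ we have $\ms{B}=\ms{D}(2\delta_1+2\delta_2)$, and $\delta_1+\delta_2=5-w$ in degree $w$. So $\ms{B}$ is injective unless $w=5$. In degree five we use $\ms{A}^0$ at $p=1$. Its values on the $M_\lambda$ are the rows of
\begin{equation}
\begin{array}{c|rrr}
 & \langle0,6\rangle&\langle1,5\rangle&\langle2,4\rangle\\ \hline
 M_{05}&-15&20&25\\
 M_{14}&-1&-4&7\\
 M_{23}&0&-4&-8
\end{array}
\end{equation}
and the determinant is $-960$. Thus $\kappa(0)=\kappa(1)=\kappa(2)=0$.

\subsection{The case \texorpdfstring{$m=3$}{m=3}}

Here $0\leq w\leq18$ and $\delta_1+\delta_2+\delta_3=9-w$. The involution $\mu_j\mapsto6-\mu_{4-j}$ exchanges the degrees $w$ and $18-w$. It acts by $\delta_j\mapsto-\delta_{4-j}$ and $e_j\mapsto8-e_{4-j}$.

\begin{lemma}\label{lem:outer}
The limit
\begin{equation}
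 \ms{T}=\lim_{p\to1}\frac{\ms{A}^++\ms{A}^--2\sigma\ms{A}^0}{16h^2}
\end{equation}
exists and equals $\ms{D}(\delta_1\delta_2\delta_3+\delta_1+\delta_2+\delta_3)$. It is injective in the degrees $w\leq6$ and $w\geq12$.
\end{lemma}

\begin{proof}
A contribution to the constant term of \eqref{eqn:operator} contains either three factors $\gamma^\bullet$ or exactly one. The contributions of the second kind cancel, since $\gamma^++\gamma^-=2\sigma\gamma^0$. By \eqref{eqn:gamma:split}, the numerator is therefore $\ms{D}(F)$ with
\[
 F=2(\sigma^3-\sigma)\prod_j\gamma^0(\delta_j)+2\sigma h^2\sum_i\gamma^0(\delta_i)\prod_{j\neq i}\chi(\delta_j).
\]
As $\sigma^3-\sigma=h^2+O(h^4)$, the formula for $\ms{T}$ follows.

\smallskip

By Lemma~\ref{lem:triangular} and the involution, it remains to exclude the equation $\delta_1\delta_2\delta_3=-(\delta_1+\delta_2+\delta_3)$ for $\delta_j=j+1-\lambda_j$ with $\delta_1+\delta_2+\delta_3\geq3$. Suppose it holds. Then the entries of $\delta$ are $a,b,-c$ in some order, with $a,b,c\geq1$, and
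\[
 a+b=c(ab+1)\geq ab+1\geq a+b.
\]
So $c=1$ and, say, $a=1$, whence $b\geq3$. On the other hand, $\delta_1\leq2$ and $\delta_{j+1}\leq\delta_j+1$. The entry $b$ must thus be preceded by an entry at least $2$, while the other two entries are $\pm1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:middle}
The operator $\ms{B}$ is injective in the degrees $7\leq w\leq11$.
\end{lemma}

\begin{proof}
Writing $\mathbf{1}_i$ for the standard basis of $\Z^3$, we have
\begin{equation}\label{eqn:B}
 \ms{B}M_\lambda=\sum_\mu\Bigl(4(\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3)\langle e(\mu)\rangle
 +\sum_{i\neq j}(\delta_i+2)(\delta_j-2)\langle e(\mu)+\mathbf{1}_i-\mathbf{1}_j\rangle\Bigr),
\end{equation}
where $\mu$ runs over the distinct permutations of $\lambda$. This formula commutes with the involution, so it suffices to treat $w=7,8,9$. The three matrices are listed in appendix~\ref{app:numerics}. Their determinants are
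\[
 2^{12}\cdot3^8\cdot5,\qquad 2^{11}\cdot3^7\cdot5\cdot67,\qquad 2^{13}\cdot3^7\cdot5\cdot11^2.\qedhere
\]
\end{proof}

Lemmata~\ref{lem:outer} and~\ref{lem:middle} give $\kappa(3)=0$. With Theorem~\ref{thm:criterion}, this completes the proof of Theorem~\ref{thm:twelve}.

\appendix
\section{Numerics}\label{app:numerics}

We list the matrices of \eqref{eqn:B}. The entry in row $\lambda_1\lambda_2\lambda_3$ and column $e_1e_2e_3$ is the coefficient of $\langle e\rangle$ in $\ms{B}M_\lambda$. To check non-singularity it is enough to eliminate modulo $7$, where the three determinants are $3$, $2$ and $4$.

\[
\begin{array}{c|rrrrrrr}
 w=7&028&037&046&127&136&145&235\\ \hline
 016&-24&24&30&24&-18&-30&-42\\
 025&-2&-6&6&-2&12&-6&54\\
 034&0&-6&-12&6&18&12&12\\
 115&-1&-4&5&-4&8&20&-28\\
 124&0&-2&-2&-6&-2&-4&20\\
 133&0&0&-3&0&-6&6&-6\\
 223&0&0&0&0&-6&-10&-10
\end{array}
\]

\[
\begin{array}{c|rrrrrrrr}
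 w=8&038&047&056&128&137&146&236&245\\ \hline
 026&-18&18&24&6&12&-42&78&-12\\
 035&-3&-9&-6&3&12&15&-9&54\\
 044&0&-8&-6&0&8&14&16&-30\\
 116&-5&5&0&-15&20&25&-45&-30\\
 125&-1&-3&4&-3&-12&17&13&12\\
 134&0&-2&-4&0&-4&-8&6&24\\
 224&0&0&0&0&-4&-4&2&-6\\
 233&0&0&0&0&0&-6&-12&-12
\end{array}
\]

\[
\begin{array}{c|rrrrrrrr}
 w=9&048&057&138&147&156&237&246&345\\ \hline
 036&-18&18&18&0&-18&-18&54&36\\
 045&-4&-22&4&26&22&20&-16&-36\\
 126&-4&4&-22&26&20&22&-16&-36\\
 135&-1&-2&-2&-4&-6&-6&30&48\\
 144&0&-2&0&-6&-2&8&8&0\\
 225&0&0&-2&-6&8&-2&8&0\\
 234&0&0&0&-4&-8&-8&-10&-12\\
 333&0&0&0&0&0&0&-9&0
\end{array}
\]

\end{document}
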